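\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\epsilon}
\newcommand{\Y}{\mathcal Y}
\newcommand{\BEC}{\mathrm{BEC}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\cmt}{\noindent --\, }
\title{On erasures, errors, and the R\'enyi entropy of linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for every binary linear code, the erasure channel is the worst binary-input channel with a given Bhattacharyya parameter. It has the largest block error probability, the largest conditional entropy, and more generally the largest conditional R\'enyi entropy of every order $\alpha\ge 1/2$. Thus a linear code which corrects random erasures of rate $\mu$ is reliable on every channel with Bhattacharyya parameter at most $\mu$. The previous bound was $2^\mu-1$, and the new one is optimal.

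We apply this to codes achieving capacity on the erasure channel. For $q\ge2$ the $q^{th}$ R\'enyi entropy of such a code is known to grow as fast as possible under noise. We show that this statement fails for every $q<2$. We find the exact range of noise in which it holds for $0<q\le1$, which includes Shannon entropy, and in an explicit part of the region $1<q<2$. In the remaining part we determine the threshold up to a factor smaller than $1/\ln 2$.
\end{abstract}

\section{Introduction}

This paper is concerned with what the performance of a binary linear code on the binary erasure channel (BEC) implies about its behavior under other kinds of noise.

We begin with notation. For a linear code $C\subseteq\F_2^n$ and $S\subseteq[n]$, let $C_S$ be the subcode of words supported in $S$. We write $S\sim\mu$ if each coordinate belongs to $S$ independently with probability $\mu$, and set
\[
e_C(\mu)~=~\E_{S\sim\mu}\dim C_S .
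\]
This is the entropy of a uniform codeword given the output of $\BEC(\mu)$, the channel with erasure probability $\mu$. Adding an element to $S$ increases $\dim C_S$ by $0$ or $1$, so $e_C$ is nondecreasing and $n$-Lipschitz.

\begin{definition}
A linear code (that is, a family of codes indexed by $n$) is \emph{pseudorandom of rate $R$} if $\dim C=Rn+o(n)$ and $e_C(1-R)=o(n)$.
\end{definition}

These are the codes achieving capacity on the BEC under bit-MAP decoding, and the name is taken from \cite{S22}. The definition there uses the rank function $r_C$ of the code. It is equivalent to ours, because $\dim C_S=\dim C-r_C(S^c)$. Random linear codes are pseudorandom, and so are doubly transitive codes \cite{KKMPSU}.

Let $H_q(P)=\frac1{1-q}\log_2\sum_xP(x)^q$ be the R\'enyi entropy, and let $h_q(\e)$ be its value on the distribution $(\e,1-\e)$. Let $X$ be uniform on $C$, and let $Z$ be an independent vector of i.i.d.\ bits, each equal to $1$ with probability $0<\e<\frac12$. We will study the deficit
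\[
\Delta_q(C,\e)~=~H_q(X)+H_q(Z)-H_q(X+Z)~=~\dim C+nh_q(\e)-H_q(X+Z).
\]
It is nonnegative (see (\ref{eq:identity}) below). The equality $\Delta_q=o(n)$ says that the entropy of the code grows under noise as fast as it possibly can.

For a function $f$ on $\F_2^n$, let $f_\e(x)=\E f(x+Z)$, and let $\E(f|T)$ be the average of $f$ over the coordinates outside $T$. Norms are taken with respect to the uniform measure. The next theorem is due to Samorodnitsky \cite{S20} for integer $q$ and $q=\infty$, and to Abawonse, H\k{a}z{\l}a and O'Donnell \cite{AHO} for real $q$.

\begin{theorem}[\cite{S20,AHO}]\label{thm:known}
If $2\le q\le\infty$, then every nonnegative function $f$ on $\F_2^n$ satisfies
\begin{equation}\label{eq:sam}
\log\|f_\e\|_q~\le~\E_{T\sim\lambda}\log\|\E(f|T)\|_q,\qquad \lambda=1-h_q(\e).
\end{equation}
\end{theorem}

Take $f=\frac{2^n}{|C|}1_C$. Then $\frac q{q-1}\log_2\|f_\e\|_q=n-H_q(X+Z)$ and $\frac q{q-1}\log_2\|\E(f|T)\|_q=|T|-r_C(T)$. So for this function (\ref{eq:sam}) reads
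\begin{equation}\label{eq:samcode}
\Delta_q(C,\e)~\le~e_C\big(h_q(\e)\big).
\end{equation}
This gives the main result of \cite{S22}, now for all real $q\ge2$:
\begin{equation}\label{eq:s22}
\text{if $C$ is pseudorandom of rate $R$ and $h_q(\e)\le1-R$, then }\Delta_q(C,\e)=o(n).
\end{equation}
The condition on $\e$ is necessary, since $H_q(X+Z)\le n$. See \cite{PB} for related results on smoothing of codes.

The range $q<2$ is not covered by these results, and $1<q<2$ is listed as open in \cite{AHO}. There is a version of (\ref{eq:sam}) for all $q>1$ with a larger $\lambda$ \cite{S19}, but it leaves a linear term in the bound on $\Delta_q$. The most interesting value is $q=1$. Here $\Delta_1(C,\e)=H(X|X+Z)$, and (\ref{eq:s22}) would mean that capacity on the BEC implies capacity on the binary symmetric channel (BSC). We will find the optimal substitute for this statement.

\medskip
{\it The erasure channel is the worst channel}

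Let $W$ be a memoryless channel with input $\F_2$ and a finite output alphabet $\Y$. Its \emph{Bhattacharyya parameter} is
\[
B(W)~=~\sum_{y\in\Y}\sqrt{W(y|0)W(y|1)}.
\]
For example, $B(\BEC(\mu))=\mu$ and $B(\BSC(\e))=2\sqrt{\e(1-\e)}$. The channel is \emph{symmetric} if some involution of $\Y$ interchanges $W(\cdot|0)$ and $W(\cdot|1)$.

Send a uniform codeword $X\in C$ through $W$, and let $Y$ be the output. Arimoto's conditional entropy \cite{Arimoto} of order $\alpha$ is
\begin{equation}\label{eq:arimoto}
H_\alpha(C,W)~=~\frac1r\log_2\E_{y\sim Y}2^{\,r\cdot H_\alpha(X|Y=y)},\qquad r=\frac1\alpha-1 .
\end{equation}
It extends continuously to $\alpha=1$ and $\alpha=\infty$. We have $H_1(C,W)=H(X|Y)$ and $H_\infty(C,W)=-\log_2(1-P_e(C,W))$, where $P_e$ is the average block error probability of maximum likelihood decoding. It is nonincreasing in $\alpha$, by the monotonicity of R\'enyi entropies and of power means. On the erasure channel the posterior is uniform on a coset of $C_S$, and so
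\begin{equation}\label{eq:bec}
H_\alpha(C,\BEC(\mu))~=~\frac1r\log_2\E_{S\sim\mu}|C_S|^r .
\end{equation}

Our main result is the following comparison.

\begin{theorem}\label{thm:main}
For every linear code $C$, every binary-input channel $W$, and every $\frac12\le\alpha\le\infty$,
\[
H_\alpha(C,W)~\le~H_\alpha\big(C,\BEC(B(W))\big).
\]
In particular,
\[
H(X|Y)~\le~e_C\big(B(W)\big)\qquad\text{and}\qquad P_e(C,W)~\le~P_e\big(C,\BEC(B(W))\big).
\]
\end{theorem}

Since $P_e(C,\BEC(\mu))=1-\E_{S\sim\mu}|C_S|^{-1}$ is nondecreasing in $\mu$, we get the following at once.

\begin{corollary}\label{cor:block}
If a family of linear codes has vanishing block error probability on $\BEC(\mu)$, then it has vanishing block error probability on every channel $W$ with $B(W)\le\mu$.
\end{corollary}

This cannot be improved for any symmetric channel, even for codes achieving capacity on the BEC.

\begin{proposition}\label{pro:sharp}
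Let $0<R<1$, and let $W$ be a symmetric channel with $B(W)>1-R$. There is a pseudorandom code $C$ of rate $R$ such that $P_e(C,\BEC(\mu))\to0$ for every $\mu<1-R$, while $H_\infty(C,W)=\Omega(n)$. Consequently $H_\alpha(C,W)=\Omega(n)$ for every $\alpha>0$.
\end{proposition}

We add some comments on these results.

\cmt H\k{a}z{\l}a, Samorodnitsky and Sberlo \cite{HSS} proved the conclusion of Corollary~\ref{cor:block} for $B(W)<2^\mu-1$, for codes of minimum distance $\omega(\log n)$. This was extended to larger alphabets in \cite{AHO}. Kougang-Yombi and H\k{a}z{\l}a \cite{KH} obtained better bounds for codes of relative distance $\delta>0$, and these tend to the bound of \cite{HSS} as $\delta\to0$. All of these arguments pass through the weight distribution. Ours does not, and it makes no assumption on the distance.

\cmt The same comparison with the erasure channel is classical for iterative decoding of LDPC codes (Khandekar and McEliece \cite{KM}) and for successive cancellation decoding of polar codes (Ar{\i}kan \cite{Arikan}). There it follows from a recursion on a tree. Theorem~\ref{thm:main} is its counterpart for optimal decoding of an arbitrary linear code.

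\cmt The obstruction behind Proposition~\ref{pro:sharp} is familiar as the stability condition for LDPC codes. Liu and Urbanke \cite{LU} used it to show that many capacity-achieving sequences for the BEC are not universal, and they showed that it also constrains MAP decoding. We give a short direct construction, which covers all R\'enyi orders. Theorem~\ref{thm:main} shows that there is no stronger obstruction.

\cmt Linearity is essential. If $X$ is uniform on the $n$ vectors of weight one, then $H(X|Y)$ is $\log_2n-O(1)$ on any fixed noisy BSC, and at most $\mu\log_2n$ on $\BEC(\mu)$.

\medskip
{\it R\'enyi entropy of a noisy code for $q<2$}

Define
\[
b_q(\e)=\frac{2\big(\e(1-\e)\big)^{q/2}}{\e^q+(1-\e)^q},
\qquad
\mu_q(\e)=\begin{cases}
b_q(\e), & 0<q\le1,\\[3pt]
\frac1{q-1}\log_2\Big(1+\big(2^{q-1}-1\big)b_q(\e)\Big), & 1<q\le2 .
\end{cases}
\]
Theorem~\ref{thm:main} gives the following continuation of (\ref{eq:samcode}).

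\begin{theorem}\label{thm:renyi}
For every linear code $C$ and every $0<q\le2$ we have $\Delta_q(C,\e)\le e_C\big(\mu_q(\e)\big)$.
\end{theorem}

Note that $\mu_2=h_2$, so at $q=2$ this is exactly (\ref{eq:samcode}). We can also say precisely when Theorem~\ref{thm:known} itself remains true for $1<q<2$.

\begin{theorem}\label{thm:functions}
Let $1<q<2$. Inequality (\ref{eq:sam}), with $\lambda=1-h_q(\e)$, holds for all $n$ and all nonnegative $f$ if and only if
\begin{equation}\label{eq:cond}
\kappa_q(\e)~:=~\frac{\e(1-\e)^{q-1}+(1-\e)\e^{q-1}}{\e^q+(1-\e)^q}~\le~h_q(\e).
\end{equation}
\end{theorem}

For each $\e$, condition (\ref{eq:cond}) holds when $q$ is close enough to $2$, because $\kappa_2=b_2<\log_2(1+b_2)=h_2$. Expanding at $\e=\frac12$ shows that it also holds for each $q>\frac{4\ln2}{4\ln2-1}\approx1.564$ when $\e$ is close enough to $\frac12$.

We now return to pseudorandom codes. Call a triple $(q,\e,R)$ \emph{good} if $\Delta_q(C,\e)=o(n)$ for every pseudorandom code $C$ of rate $R$.

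\begin{proposition}\label{pro:pseudo}
Let $0<R<1$ and $0<\e<\frac12$.
\begin{enumerate}
\item For $0<q\le1$, the triple $(q,\e,R)$ is good if and only if $b_q(\e)\le1-R$.
\item For $1<q<2$ satisfying (\ref{eq:cond}), it is good if and only if $h_q(\e)\le1-R$.
\item For any $1<q<2$, it is good if $\mu_q(\e)\le1-R$, and it is not good if $\max\{h_q(\e),b_q(\e)\}>1-R$.
\end{enumerate}
\end{proposition}

\cmt For $q=1$ this says that all pseudorandom codes of rate $R$ have $H(X|X+Z)=o(n)$ exactly when
\[
\e~\le~\tfrac12\Big(1-\sqrt{R(2-R)}\Big).
\]
In particular, every doubly transitive code has this property in this range. At $R=\frac12$ the threshold is about $0.067$. The bound from \cite{HSS} is about $0.045$, and the Shannon limit is about $0.110$. (Reed--Muller codes are known to reach the Shannon limit \cite{RP,AS}.)

\cmt For every fixed $0<q<2$ we have $h_q(\e)=o(b_q(\e))$ as $\e\to0$. Hence (\ref{eq:s22}) is false for such $q$ once $R$ is close to $1$. So (\ref{eq:s22}) holds at all rates if and only if $q\ge2$.

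\cmt We do not determine the exact threshold when $1<q<2$ and (\ref{eq:cond}) fails. The two bounds in the third claim differ by a factor of at most $\frac{2^{q-1}-1}{(q-1)\ln2}<\frac1{\ln 2}$, and they meet as $q\to1$ and as $q\to2$. In every case where the threshold is known, it equals $\max\{h_q,b_q\}$. We suspect that this is always so, but we have no proof.

The rest of the paper is arranged as follows. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:codes} proves Theorem~\ref{thm:renyi} and Propositions~\ref{pro:sharp} and~\ref{pro:pseudo}. Theorem~\ref{thm:functions} is proved in Section~\ref{sec:remaining}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We connect $W$ to the erasure channel by a path of channels with a constant Bhattacharyya parameter, and show that the entropy is monotone along it. As in the generalized area theorem \cite{MMRU}, the derivative is a sum over the coordinates of terms depending on one-bit posteriors. The individual terms can have either sign. Their sum is controlled by the next lemma, which is the only place where linearity is used.

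\begin{lemma}\label{lem:key}
Let $A\subseteq\F_2^n$ be a nonempty affine subspace and let $v\in\mathbb R^n$. Let $P$ be the distribution on $A$ proportional to $\exp\big(\sum_iv_i(-1)^{x_i}\big)$, and let $m_i=\E_{x\sim P}(-1)^{x_i}$. Then for every odd $k\ge1$,
\[
\sum_{i=1}^nv_i\big(m_i-m_i^k\big)~\ge~0 .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the distribution of the sum of $k$ independent samples from $P$. Since $k$ is odd, $Q$ is supported in $A$. By independence, $\E_{x\sim Q}(-1)^{x_i}=m_i^k$. On $A$, the function $\ln P(x)$ differs from $\sum_iv_i(-1)^{x_i}$ by a constant. Measuring entropy and Kullback--Leibler divergence in nats, we get
\[
\sum_iv_i\big(m_i-m_i^k\big)~=~\E_{x\sim P}\ln P(x)-\E_{x\sim Q}\ln P(x)~=~H(Q)-H(P)+D(Q\|P).
\]
The divergence is nonnegative. Also $H(Q)\ge H(P)$, because adding an independent random vector does not decrease entropy.
\end{proof}

We will apply the lemma through the function
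\[
g_q(m)~=~m-\Big(\frac{1+m}2\Big)^q+\Big(\frac{1-m}2\Big)^q,\qquad -1\le m\le1 .
\]

\begin{lemma}\label{lem:series}
Let $0<q<2$, $q\ne1$. There are positive summable coefficients $c_3,c_5,\ldots$ such that
\[
\frac{g_q(m)}{q-1}~=~-\sum_{k\ge3,\ k\text{ odd}}c_k\big(m-m^k\big).
\]
\end{lemma}

\begin{proof}
For $q>0$ the binomial series converges absolutely on $[-1,1]$, and
\[
\Big(\frac{1+m}2\Big)^q-\Big(\frac{1-m}2\Big)^q~=~2^{1-q}\sum_{k\text{ odd}}\binom qkm^k .
\]
Setting $m=1$ gives $2^{1-q}\sum_{k\text{ odd}}\binom qk=1$. Hence $g_q(m)=2^{1-q}\sum_{k\text{ odd}}\binom qk(m-m^k)$, and the term $k=1$ vanishes. For odd $k\ge3$ we have
\[
\frac1{q-1}\binom qk~=~\frac{q\,(q-2)(q-3)\cdots(q-k+1)}{k!}~<~0,
\]
since the numerator has $k-2$ negative factors.
\end{proof}

We turn to the theorem. Both sides are continuous in $\alpha$, so we may assume that $\frac12<\alpha<\infty$ and $\alpha\ne1$. Put $q=1/\alpha$, so that $0<q<2$ and $q\ne1$.

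\subsection*{The path of channels}

Let $\Y^*$ be the set of outputs $z$ with $W(z|0)W(z|1)>0$. For $z\in\Y^*$ write
\[
W(z|u)=b(z)\,e^{(-1)^uw(z)},\qquad b(z)=\sqrt{W(z|0)W(z|1)},\qquad w(z)=\frac12\ln\frac{W(z|0)}{W(z|1)} .
\]
For $0\le t\le1$, define a channel $W_t$ with output alphabet $\Y^*\cup\{\hat0,\hat1\}$ by
\[
W_t(z|u)=b(z)\,e^{(-1)^ut\,w(z)}\quad(z\in\Y^*),\qquad
W_t(\hat u|u)=1-\sum_{z\in\Y^*}W_t(z|u),\qquad W_t(\hat u|1-u)=0 .
\]
The sum $\sum_{z\in\Y^*}W_t(z|u)$ is convex in $t$ and is at most $1$ at $t=0$ and at $t=1$. So $W_t$ is indeed a channel. In words, we shrink the log-likelihood ratios by a factor $t$, and use the probability which is freed to reveal the input.

Merging outputs with proportional likelihoods does not change the distribution of the posterior, and hence does not change $H_\alpha$. Up to such merging, $W_1$ is $W$ and $W_0$ is $\BEC(B(W))$. So it suffices to show that $H_\alpha(C,W_t)$ is nonincreasing in $t$.

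\subsection*{The derivative}

We give each coordinate its own parameter $t_i$. For $y\in(\Y^*\cup\{\hat0,\hat1\})^n$ let
\[
L_y(x)=\prod_{i=1}^nW_{t_i}(y_i|x_i),\qquad
\Phi(y)=\Big(\sum_{x\in C}L_y(x)^\alpha\Big)^q,\qquad
F(t_1,\ldots,t_n)=\sum_y\Phi(y).
\]
By (\ref{eq:arimoto}),
\begin{equation}\label{eq:HF}
H_\alpha(C,W_t)~=~\frac1{q-1}\log_2\frac{F(t,\ldots,t)}{|C|}.
\end{equation}
The function $F$ is smooth. Indeed, since $\alpha q=1$, the factors $W_{t_i}(\hat u|u)$ come out of $\Phi(y)$ linearly, and what remains is either identically zero or a power of a positive smooth function.

If $\Phi(y)>0$, let $P_y$ be the distribution on $C$ proportional to $L_y^\alpha$, and let $m_i(y)=\E_{x\sim P_y}(-1)^{x_i}$. We claim that
\begin{equation}\label{eq:partial}
\frac{\partial F}{\partial t_i}~=~\sum_{y:\ \Phi(y)>0,\ y_i\in\Y^*}\Phi(y)\,w(y_i)\,g_q\big(m_i(y)\big).
\end{equation}

To see this, fix all the coordinates of $y$ except $y_i$. For $u\in\F_2$ let
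\[
a_u~=~\Big(\sum_{x\in C:\ x_i=u}\ \prod_{j\ne i}W_{t_j}(y_j|x_j)^\alpha\Big)^q .
\]
These two numbers do not depend on $t_i$. If both vanish there is no contribution to either side of (\ref{eq:partial}), so assume that they do not.

If $y_i\in\Y^*$, put $s_u=a_uW_{t_i}(y_i|u)$. Then $\Phi(y)=(s_0^\alpha+s_1^\alpha)^q$. If $y_i=\hat u$, then $\Phi(y)=a_u\big(1-\sum_{z\in\Y^*}W_{t_i}(z|u)\big)$. Summing over $y_i$ gives
\[
\sum_{y_i}\Phi(y)~=~a_0+a_1+\sum_{y_i\in\Y^*}\big(\Phi(y)-s_0-s_1\big).
\]
For $y_i\in\Y^*$, let $p_u=P_y(x_i=u)=s_u^\alpha/(s_0^\alpha+s_1^\alpha)$, so that $s_u=\Phi(y)p_u^q$. Since $\partial s_u/\partial t_i=(-1)^uw(y_i)s_u$, we have
\[
\frac{\partial}{\partial t_i}\big(\Phi(y)-s_0-s_1\big)~=~w(y_i)\,\Phi(y)\Big((p_0-p_1)-(p_0^q-p_1^q)\Big).
\]
Substituting $p_0=\frac{1+m_i(y)}2$ and $p_1=\frac{1-m_i(y)}2$ proves (\ref{eq:partial}).

\subsection*{The sign of the derivative}

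Now let $t_1=\dots=t_n=t>0$, and fix $y$ with $\Phi(y)>0$. The support of $P_y$ is the affine subspace
\[
A~=~\{x\in C:\ x_i=u\text{ whenever }y_i=\hat u\}.
\]
On $A$, the distribution $P_y$ is proportional to $\exp\big(\sum_iv_i(-1)^{x_i}\big)$, where $v_i=\alpha t\,w(y_i)$ if $y_i\in\Y^*$ and $v_i=0$ otherwise. By Lemmas~\ref{lem:series} and~\ref{lem:key},
\[
\frac1{q-1}\sum_{i:\ y_i\in\Y^*}w(y_i)\,g_q\big(m_i(y)\big)
~=~-\frac1{\alpha t}\sum_{k\ge3,\ k\text{ odd}}c_k\sum_{i=1}^nv_i\big(m_i(y)-m_i(y)^k\big)~\le~0 .
\]
We multiply by $\Phi(y)$ and sum over $y$. By (\ref{eq:partial}) and the chain rule, $\frac1{q-1}\frac d{dt}F(t,\ldots,t)\le0$. By (\ref{eq:HF}), $H_\alpha(C,W_t)$ is nonincreasing in $t$, as required. The two special cases in the theorem are $\alpha=1$ and $\alpha=\infty$. \qed

\section{Proofs of Theorem~\ref{thm:renyi} and Propositions~\ref{pro:sharp} and~\ref{pro:pseudo}}\label{sec:codes}

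We first express the deficit as a conditional entropy. Let $s=\e^q+(1-\e)^q$, and let $V$ be the BSC with crossover probability $\e^q/s$. Then $B(V)=b_q(\e)$, and we claim that
\begin{equation}\label{eq:identity}
\Delta_q(C,\e)~=~H_{1/q}(C,V).
\end{equation}
For $q=1$ this is the chain rule. For $q\ne1$, note that $\Pr[Z=x+y]^q=s^n\,V^n(y|x)$. Therefore
\[
\sum_y\Pr[X+Z=y]^q~=~\frac{s^n}{|C|^q}\sum_y\Big(\sum_{x\in C}V^n(y|x)^{1/q}\Big)^q~=~\frac{s^n}{|C|^{q-1}}\cdot2^{(q-1)H_{1/q}(C,V)} .
\]
Taking logarithms and dividing by $q-1$ gives (\ref{eq:identity}).

\subsection*{Proof of Theorem~\ref{thm:renyi}}

Let $r=q-1$ and $b=b_q(\e)$. For $q=1$ the claim is contained in Theorem~\ref{thm:main}. For $q\ne1$, that theorem together with (\ref{eq:identity}) and (\ref{eq:bec}) gives
\[
\Delta_q(C,\e)~\le~\frac1r\log_2\E_{S\sim b}2^{\,r\dim C_S}.
\]
If $r<0$, the right hand side is at most $e_C(b)$ by Jensen's inequality. If $r>0$, we apply the following lemma to $\varphi(S)=\dim C_S$.

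\begin{lemma}
Let $r>0$, $0\le b\le1$ and $\mu=\frac1r\log_2\big(1+(2^r-1)b\big)$. Let $\varphi$ be a function on the subsets of $[n]$ with $0\le\varphi(S\cup\{i\})-\varphi(S)\le1$ for all $S$ and $i$. Then
\[
\frac1r\log_2\E_{S\sim b}2^{r\varphi(S)}~\le~\E_{S\sim\mu}\varphi(S).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Since $0\le\mu\le1$, the function $z^\mu$ is concave. It agrees with $1-b+bz$ at $z=1$ and at $z=2^r$, so $1-b+bz\le z^\mu$ on $[1,2^r]$.

Let $G_0$ and $G_1$ be the expectations of $2^{r\varphi(S)}$ and of $2^{r\varphi(S\cup\{n\})}$ over $S\subseteq[n-1]$, $S\sim b$. Then $1\le G_1/G_0\le2^r$, and hence $(1-b)G_0+bG_1\le G_0^{1-\mu}G_1^\mu$. Take logarithms and apply the induction hypothesis to $G_0$ and $G_1$.
\end{proof}

\subsection*{Proof of Proposition~\ref{pro:sharp}}

We start from a direct sum of repetition codes. We pass to a random subcode in order to correct erasures, and then to a random supercode in order to reach rate $R$. Write $\mu=1-R$ and $B=B(W)>\mu$. For a set $D\subseteq\F_2^n$ let $N(D)=\sum_y\max_{x\in D}W^n(y|x)$. For a linear code $D$ we have
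\begin{equation}\label{eq:minent}
H_\infty(D,W)~=~\dim D-\log_2N(D).
\end{equation}

{\it Repetition codes.} Let $\ell$ be even, and let $\gamma_\ell$ be the value of $H_\infty$ for the repetition code of length $\ell$. It is at least the error probability of this code, which is
\[
\frac12\sum_y\min\big\{W^\ell(y|0^\ell),W^\ell(y|1^\ell)\big\}.
\]
Use the notation $\Y^*$, $b(z)$, $w(z)$ of Section~\ref{sec:main}. Let $\xi_1,\ldots,\xi_\ell$ be independent copies of $w(z)$, where $z\in\Y^*$ is chosen with probability $b(z)/B$. Keeping only the outputs $y$ for which the two likelihoods are equal, we get
\[
\gamma_\ell~\ge~\tfrac12B^\ell\Pr[\xi_1+\dots+\xi_\ell=0].
\]
Since $W$ is symmetric, so is the distribution of $\xi_i$. The last probability is therefore the collision probability of $\xi_1+\dots+\xi_{\ell/2}$. This sum takes at most $(\ell+1)^{|\Y|}$ values, so $\gamma_\ell\ge\frac12B^\ell(\ell+1)^{-|\Y|}$. As $B>\mu$, we can fix an even $\ell\ge1/R$ and a number $\delta$ with $\mu^\ell<\delta<\gamma_\ell$.

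{\it The construction.} Let $M=\lfloor n/\ell\rfloor$. Let $D_0$ be the direct sum of $M$ repetition codes of length $\ell$, padded with zeros to length $n$. Let $D\subseteq D_0$ be cut out by $k=\lceil\delta M\rceil$ independent uniformly random parity checks. Then $\dim D\le M\le Rn$. Finally, let $C$ be uniformly random among the subspaces of dimension $\lfloor Rn\rfloor$ containing $D$.

{\it The channel $W$.} The quantity $H_\infty$ is additive over direct sums, so $H_\infty(D_0,W)=M\gamma_\ell$. We have $N(D)\le N(D_0)$ and $\dim D\ge\dim D_0-k$, so (\ref{eq:minent}) gives $H_\infty(D,W)\ge M\gamma_\ell-k$. By the symmetry of $W$, all cosets of $D$ have the same value of $N$. Hence $N(C)\le\frac{|C|}{|D|}N(D)$. It follows that, for every outcome of the random choices,
\[
H_\infty(C,W)~\ge~H_\infty(D,W)~\ge~(\gamma_\ell-\delta)M-1~=~\Omega(n).
\]

{\it Erasures.} Let $\mu'=\mu-n^{-1/3}$ and $S\sim\mu'$. The dimension of $(D_0)_S$ is binomial with mean at most $\mu^\ell M$. Each nonzero word of $D_0$ belongs to $D$ with probability $2^{-k}$. Since $\delta>\mu^\ell$, the law of large numbers and a union bound show that $D_S=\{0\}$ with probability $1-o(1)$.

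Given $D$, each vector outside $D$ belongs to $C$ with probability $\frac{|C|-|D|}{2^n-|D|}\le2^{-\mu n}$. With probability $1-o(1)$ we have $|S|\le\mu n-\frac12n^{2/3}$. So another union bound shows that $C_S=\{0\}$ with probability $1-o(1)$.

We can therefore fix $C$ so that $\Pr_{S\sim\mu'}[C_S\ne\{0\}]=o(1)$. This code has vanishing block error probability at every fixed erasure probability below $\mu$. It is pseudorandom, because $e_C(\mu)\le e_C(\mu')+n^{2/3}=o(n)$. \qed

\subsection*{Proof of Proposition~\ref{pro:pseudo}}

Let $C$ be pseudorandom of rate $R$. If $\mu_q(\e)\le1-R$, then Theorem~\ref{thm:renyi} gives $\Delta_q(C,\e)\le e_C(1-R)=o(n)$. If (\ref{eq:cond}) holds and $h_q(\e)\le1-R$, the same conclusion follows from Theorem~\ref{thm:functions}, in the form (\ref{eq:samcode}). This proves the positive part of all three claims.

If $h_q(\e)>1-R$, then every code of rate $R$ has $\Delta_q\ge\dim C+nh_q(\e)-n=\Omega(n)$. If $b_q(\e)>1-R$, apply Proposition~\ref{pro:sharp} to the channel $V$ in (\ref{eq:identity}). It gives a pseudorandom code of rate $R$ with $\Delta_q=\Omega(n)$. This proves the negative parts. \qed

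\section{Remaining proofs}\label{sec:remaining}

\subsection*{Proof of Theorem~\ref{thm:functions}}

Put $r=q-1\in(0,1)$, $\rho=1-2\e$ and $\lambda=1-h_q(\e)\in(0,1)$.

The reduction to $n=1$ is known \cite{S19,AHO}, and we recall it briefly. Let $T_i$ be the noise operator in coordinate $i$, and let $E_i$ be the average over that coordinate. Suppose that (\ref{eq:sam}) holds for $n=1$. Apply it with the other coordinates fixed, raise to the power $q$, and average using H\"older's inequality. This gives $\|T_if\|_q\le\|f\|_q^\lambda\|E_if\|_q^{1-\lambda}$ for nonnegative $f$. All these operators commute and preserve nonnegativity, so using this for $i=1,\ldots,n$ in turn gives (\ref{eq:sam}).

For $n=1$ we may assume that $f$ takes the values $1+x$ and $1-x$, with $0\le x\le1$. Let
\[
\phi(x)=\ln\frac{(1+x)^q+(1-x)^q}2,\qquad G(x)=\lambda\phi(x)-\phi(\rho x).
\]
Then (\ref{eq:sam}) states that $G\ge0$ on $[0,1]$. We have $G(0)=0$, and $G(1)=0$ by the choice of $\lambda$. The function $\phi$ is continuously differentiable on $[0,1]$, with
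\[
\phi'(x)~=~q\,\frac{(1+x)^r-(1-x)^r}{(1+x)^q+(1-x)^q}.
\]
In particular $\phi'(1)=\frac q2$ and $\rho\phi'(\rho)=\frac q2(1-\kappa_q(\e))$. Hence $G'(1)=\frac q2\big(\kappa_q(\e)-h_q(\e)\big)$, which shows that (\ref{eq:cond}) is necessary.

For sufficiency we need an auxiliary lemma.

\begin{lemma}\label{lem:J}
For $0<r<1$, the function $J(x)=x\coth(r\operatorname{artanh}x)$ has an expansion $\sum_{k\ge0}j_kx^{2k}$, convergent for $|x|<1$, with $j_k<0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
In the unit disc $|\operatorname{Im}\operatorname{artanh}x|<\pi/4$, so $\sinh(r\operatorname{artanh}x)$ vanishes only at $x=0$. Thus $J$ is even and analytic in the disc, and $j_0=1/r$. Differentiating, we find
\[
(1-x^2)(xJ'-J)~=~r\,(x^2-J^2).
\]
Comparing coefficients gives $3j_1=r-1/r<0$ and, for $k\ge2$,
\[
(2k+1)j_k~=~(2k-3)j_{k-1}-r\sum_{0<i<k}j_ij_{k-i}.
\]
The claim follows by induction on $k$.
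\end{proof}

Assume (\ref{eq:cond}), that is, $G'(1)\le0$. For $0<x<1$ we have
\[
\frac{qx}{\phi'(x)}~=~x^2+x\,\frac{(1+x)^r+(1-x)^r}{(1+x)^r-(1-x)^r}~=~x^2+J(x).
\]
Write this function as $K(x^2)$. Then $K$ extends to a positive continuous function on $[0,1]$, and
\[
G'(x)~=~\frac{qx}{K(x^2)K(\rho^2x^2)}\cdot U(x^2),\qquad\text{where}\quad U(y)=\lambda K(\rho^2y)-\rho^2K(y).
\]
For $k\ge2$, the coefficient of $y^k$ in $U$ is $j_k(\lambda\rho^{2k}-\rho^2)$, which is positive by Lemma~\ref{lem:J}. So $U$ is convex on $[0,1]$. Since $U(1)\le0$, the set on which $U\le0$ is an interval of the form $[y_0,1]$. Hence $G$ is nondecreasing on $[0,\sqrt{y_0}]$ and nonincreasing on $[\sqrt{y_0},1]$. As $G(0)=G(1)=0$, we conclude that $G\ge0$. \qed

\end{document}
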